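\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent[\textbf{#1}]\quad}{\hfill$\square$\par\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Virasoro vertex operator algebras of central charge greater than one as commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a unitary affine VOA can contain two Virasoro VOAs of central charge $c>1$ which are each other's commutants. Thus there exist unitary affine-Virasoro constructions with no additional chiral field of any weight. Every integer $c\geq 2$ occurs, as do all sufficiently large numbers in each class of $\Q/\Z$. As an application, we find such pairs with $c=12$ in the moonshine VOA, and obtain uncountably many $\SL_2(\Z)$-invariant refinements of $J(\tau)$ in two variables in which every non-vacuum primary has both weights positive.
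\end{abstract}

\section{Introduction}

The coset construction of Goddard, Kent, and Olive \cite{GKO} realizes each unitary Virasoro vertex operator algebra (VOA) of central charge $c<1$ as a commutant in an affine VOA. Halpern and Kiritsis \cite{HK} and Morozov et al.\ \cite{MPRST} later found that affine VOAs contain many more Virasoro algebras than those of Sugawara or coset type. These affine-Virasoro constructions come in commuting pairs whose sum is the Sugawara element, and they are the subject of irrational conformal field theory \cite{HKOC}. It has long been expected that a typical pair has no further symmetry. Extended chiral algebras should be exceptional \cite[Section 1]{HO}, and the only local symmetry commuting with one member of the pair should be the other \cite[Section 2]{CH}. In the language of VOAs, the two Virasoro algebras should be each other's commutants. As far as we know, this has not been proved for a single unitary example with $c>1$. The difficulty is that an additional field may have any weight, so that no finite computation excludes it. The purpose of this paper is to prove that such pairs exist.

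This is the chiral counterpart of the problem of finding a compact unitary conformal field theory with $c>1$ whose only currents are those of the Virasoro algebra. That problem is open \cite[Section 1.1]{Ma}. For the candidates of Antunes and Behan \cite{AB}, the absence of other currents was checked in perturbation theory up to spin $10$. In the chiral setting we obtain a result which is exact and holds in all weights. Before stating it, we fix our notation.

All VOAs in this paper are unitary \cite{DL} and of CFT-type. We write $\1$ and $\omega$ for the vacuum and Virasoro elements of a VOA $W=\bigoplus_{N\geq 0}W_N$, and $Y(v,z)=\sum_{m}v_mz^{-m-1}$. For $a\in W_1$ and $g\in W_2$ we set $a(m)=a_m$ and $L^g(m)=g_{m+1}$. We call $a$ Hermitian if the adjoint of $a(m)$ is $a(-m)$, and $g$ Hermitian if $L^\omega(1)g=0$ and the adjoint of $L^g(m)$ is $L^g(-m)$. The element $g$ is a conformal vector of central charge $c$ if
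$$[L^g(m),L^g(l)]=(m-l)L^g(m+l)+\delta_{m+l,0}\frac{m^3-m}{12}c.$$
A Hermitian conformal vector generates a subVOA $\Vir(g)$ isomorphic to the simple Virasoro VOA $L(c,0)$, and $\omega-g$ is a conformal vector commuting with it.

The commutant $\Com_W(X)$ of a subset $X$ consists of the $v\in W$ with $u_mv=0$ for all $u\in X$ and $m\geq 0$. If $X$ is a unitary subVOA with Virasoro element $g$, then by \cite{FZ} and unitarity,
\begin{equation}
\Com_W(X)=\Com_W(g)=\ker L^g(-1)=\ker L^g(0). \label{com}
\end{equation}
This space always contains $\Vir(\omega-g)$. We say that $(g,\omega-g)$ is a \emph{Virasoro dual pair} in $W$ if
$$\Com_W(g)=\Vir(\omega-g)\quad\text{and}\quad\Com_W(\omega-g)=\Vir(g).$$

Let $S$ be the lattice VOA of the root lattice $A_1$, which is also the simple affine VOA of $\mathfrak{sl}_2$ at level one. Let $P$ be a tensor product of simple affine VOAs at positive integral levels, where we allow $P=\C\1$, and let $c_P$ be its central charge. For an integer $n\geq\max(2,\dim P_1)$ we put
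$$U=P\otimes S^{\otimes n},\qquad V=U\otimes U',\qquad c=c_P+n,$$
where $U'$ is a second copy of $U$. Denote the Virasoro elements of $U$ and $U'$ by $e$ and $f$. Our main result is proved in Section \ref{Sec-Com}.

\begin{thm}\label{Main}
There is an element $x\in U_1\otimes U'_1$, given in (\ref{x}) below, such that
$$e^\theta=(\cos^2\theta)\,e+(\sin^2\theta)\,f+(\sin\theta\cos\theta)\,x\quad\text{and}\quad f^\theta=\omega-e^\theta$$
are Hermitian conformal vectors of central charge $c$ for all $\theta\in\R$. If $\tan\theta$ is transcendental, then $(e^\theta,f^\theta)$ is a Virasoro dual pair in $V$, and in every VOA $W$ which contains $V$ as a unitary subVOA with the same Virasoro element.
\end{thm}

The smallest example has $c=2$ and lies in $S^{\otimes 4}$. Let $p^i,\tilde p^i$ be orthonormal Hermitian elements of weight one in the $i$-th factor, and let $U$ consist of the first and third factors. Then we may take
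$$x=\tfrac{1}{\sqrt2}\left(p^1(-1)p^2+\tilde p^2(-1)\tilde p^3+p^3(-1)p^4+\tilde p^4(-1)\tilde p^1\right).$$
Varying $P$ and $n$ gives the following range of central charges.

\begin{thm}\label{Charges}
For every integer $c\geq2$, the lattice VOA $S^{\otimes 2c}$ contains a Virasoro dual pair whose members have central charge $c$. For every $\rho\in\Q$ and all sufficiently large $c\in\rho+\Z$, some unitary affine VOA contains such a pair.
\end{thm}

The construction can also be carried out in the moonshine VOA $V^\natural$, although $V^\natural_1=0$. Let $\CH$ be the upper half-plane, $q_j=e^{2\pi i\tau_j}$, $\eta$ the Dedekind function, and $J=j-744$.

\begin{thm}\label{Moon}
The VOA $V^\natural$ contains Virasoro dual pairs $(g,g')$ whose members have central charge $12$. For each of them,
$$Z(\tau_1,\tau_2)={\rm Tr}_{V^\natural}\,q_1^{L^{g}(0)-1/2}q_2^{L^{g'}(0)-1/2}$$
is analytic on $\CH^2$, is invariant under the diagonal action of $\SL_2(\Z)$, and satisfies $Z(\tau,\tau)=J(\tau)$ and
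\begin{equation}
Z(\tau_1,\tau_2)=\frac{(q_1q_2)^{-11/24}}{\eta(\tau_1)\eta(\tau_2)}\Big((1-q_1)(1-q_2)+\sum_{i}q_1^{h_i}q_2^{h'_i}\Big) \label{Z}
\end{equation}
with $h_i,h'_i>0$ and $h_i+h'_i\in\Z$. Uncountably many different functions $Z$ arise in this way.
\end{thm}

To prove Theorem \ref{Main}, we let $\theta$ tend to zero and ask which elements of $U$ can be limits of elements commuting with $f^\theta$. The first two orders in $\theta$ give two necessary conditions, and these can be solved in all weights at once. Removing currents order by order is the strategy of conformal perturbation theory, as in \cite{AB}. Here it becomes finite-dimensional linear algebra, because the VOA stays fixed and only the conformal vector moves. Limits of families of commutants and passage to leading terms are familiar from the study of cosets at generic level, see \cite{CL}. Continuous families of affine-Virasoro constructions were already found in \cite{HKOPY}, and the pattern of $x$, with a different direction of $\mathfrak{sl}_2$ on each edge at a vertex of a graph, is that of Kitaev's spin model \cite{Ki}. What we claim as new is the determination of the commutants.

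The conformal vectors are constructed in Section \ref{Sec-Pre}, and Section \ref{Sec-Rot} contains the result on free bosons that we need. Theorems \ref{Charges} and \ref{Moon} are proved in Section \ref{Sec-App}, where we also show that the pairs of Theorem \ref{Main} have transcendental conformal weights.

\section{Preliminaries and a circle of conformal vectors}\label{Sec-Pre}

From now on, a \emph{current} means a Hermitian element of weight one. Currents form a Euclidean space with $a(1)b=(a,b)\1$. Setting $[a,b]=a(0)b$, we have
$$[a(m),b(l)]=[a,b](m+l)+m(a,b)\delta_{m+l,0}.$$
For a unit current $a$, the element $h(a)=\frac12a(-1)a$ is a Hermitian conformal vector of central charge $1$. We will use the following standard facts.

\begin{enumerate}
\item[(F1)] Put $d=\dim P_1$, and let $z^1,\dots,z^d$ be a union of orthonormal bases of currents of the simple factors of $P$. By the Sugawara formula \cite{FZ}, the Virasoro element of $P$ is $\sum_r\mu_rh(z^r)$ and $c_P=\sum_r\mu_r$. Here $\mu_r=k/(k+h^\vee)\in(0,1)$, where $k$ and $h^\vee$ are the level and the dual Coxeter number of the factor containing $z^r$.

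\item[(F2)] For every unit current $a\in S$, the element $h(a)$ is the Virasoro element $\omega_S$. If $a,b\in S$ are orthonormal currents, then $[a,b]$ is a nonzero multiple of a current orthogonal to both. The group $\SU(2)$ obtained from the zero modes is transitive on such pairs $(a,b)$. Its fixed point subVOA is $\Vir(\omega_S)$ \cite{DG}. The other simple $S$-module has half-integral spins, and so has no nonzero fixed vector.

\item[(F3)] Commuting orthonormal currents $y^1,\dots,y^s$ of $W$ generate a free boson VOA $H$ with Virasoro element $\sum_ih(y^i)$. The joint kernel of the $y^i(0)$ on $W$ is $H\otimes\Com_W(H)$ \cite[Section 1.7]{FLM}.

\item[(F4)] Let $g$ be a Hermitian conformal vector of central charge $c>1$. For a partition $\lambda$ with all parts at least $2$, put $L^g_{-\lambda}=L^g(-\lambda_1)\cdots L^g(-\lambda_l)$. The vectors $L^g_{-\lambda}\1$ form a basis of $\Vir(g)$, and $L(c,h)$ is a Verma module for $h>0$ \cite{KR}. In particular, $\nu(N):=\dim\Vir(g)_N$ does not depend on $c$. Since $\Vir(g)$ is simple, the natural map $\Vir(g)\otimes\Com_W(g)\to W$ is injective.
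\end{enumerate}

We next define a weighted bipartite graph. Its vertices are the tensor factors $P,S^1,\dots,S^n$ of $U$ and $P',S'^1,\dots,S'^n$ of $U'$. Set $\mu_j=0$ for $d<j\leq n$, and choose $\delta\in\Q$ with $0<\delta<1-\mu_j$ for all $j$. The edges $\epsilon$ and their weights $w_\epsilon$ are as follows, where $S^{n+1}=S^1$.
$$\begin{array}{c|c|c}
\text{ends of }\epsilon & w_\epsilon & \text{range}\\ \hline
(S^j,S'^j) & 1-\delta-\mu_j & 1\leq j\leq n\\
(S^{j+1},S'^j) & \delta & 1\leq j\leq n\\
(P,S'^r)\text{ and }(S^r,P') & \mu_r & 1\leq r\leq d
\end{array}$$
Since $n\geq2$, no two edges have the same pair of ends. Each copy of $S$ lies on two or three edges, whose weights add up to $1$.

To every edge $\epsilon$ we attach a unit current $a^\epsilon$ of its end in $U$ and a unit current $b^\epsilon$ of its end in $U'$. At $P$ and at $P'$, the $r$-th edge receives $z^r$. At a copy of $S$, the edges receive mutually orthogonal unit currents. Thus $\{a^\epsilon\}$ and $\{b^\epsilon\}$ are orthonormal sets. We take all these currents to have algebraic coordinates with respect to some Chevalley basis. By (F2), this is automatic at the copies of $S$. From (F1) and (F2) we get
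\begin{equation}
\sum_\epsilon w_\epsilon h(a^\epsilon)=e,\qquad\sum_\epsilon w_\epsilon h(b^\epsilon)=f,\qquad\sum_\epsilon w_\epsilon=c. \label{sums}
\end{equation}
We now set
\begin{equation}
x=\sum_\epsilon\sqrt{w_\epsilon}\;a^\epsilon\otimes b^\epsilon. \label{x}
\end{equation}

\begin{lmm}\label{Circle}
For every $\theta\in\R$, the element $e^\theta$ is a Hermitian conformal vector of central charge $c$, and $f^\theta=e^{\theta+\pi/2}$.
\end{lmm}

\begin{pf}
The modes of $x^\epsilon=a^\epsilon\otimes b^\epsilon$ are
\begin{equation}
x^\epsilon_k=\sum_{m\in\Z}a^\epsilon(m)\otimes b^\epsilon(k-1-m). \label{modes}
\end{equation}
Hence $x^\epsilon$ is Hermitian, and
$$x^\epsilon_1x^\epsilon=2h(a^\epsilon)+2h(b^\epsilon),\qquad x^\epsilon_2x^\epsilon=0,\qquad x^\epsilon_3x^\epsilon=\1.$$
Two distinct edges $\epsilon$ and $\zeta$ have different ends on at least one side, say in $U'$. Then $b^\epsilon(l)b^\zeta=0$ for $l\geq0$, so only the terms with $m\geq k$ in (\ref{modes}) contribute to $x^\epsilon_kx^\zeta$. By orthogonality $a^\epsilon(m)a^\zeta=0$ for $m\geq1$. Therefore $x^\epsilon_kx^\zeta=0$ for $k\geq1$, and (\ref{sums}) gives
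$$x_1x=2(e+f),\qquad x_2x=0,\qquad x_3x=c\1.$$
The vector $x$ is primary of weight $1$ for both $e$ and $f$. Together with skew symmetry, this shows that $g_1x=x_1g=x$ and $g_kx=x_kg=0$ for $g\in\{e,f\}$ and $k\geq2$. It follows that
\begin{align*}
e^\theta_1e^\theta&=2(\cos^4\theta)e+2(\sin^4\theta)f+2(\sin\theta\cos\theta)x+2(\sin^2\theta\cos^2\theta)(e+f)=2e^\theta,\\
e^\theta_3e^\theta&=\tfrac c2\left(\cos^4\theta+\sin^4\theta+2\sin^2\theta\cos^2\theta\right)\1=\tfrac c2\1,
\end{align*}
and $e^\theta_2e^\theta=0$. Skew symmetry now gives $e^\theta_0e^\theta=L^\omega(-1)e^\theta$, and the Virasoro relations follow from the commutator formula. The last assertion is immediate from $\omega=e+f$.
\end{pf}

\section{Rotation invariants of free bosons}\label{Sec-Rot}

In this section we fix $s\geq2$. The group $\SO(s)$ acts on the polynomial ring $\C[y_{i,k}\mid 1\leq i\leq s,\ k\geq0]$ through the first index. Put
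$$T^i_k=\sum_{l=0}^ky_{i,l}\,y_{i,k-l},\qquad T_k=\sum_{i=1}^sT^i_k,$$
and let $R$ be the subring generated by the $T^1_k$ and the $y_{i,k}$ with $i\geq2$. These generators are algebraically independent, because $T^1_k$ involves $y_{1,k}$ but no $y_{1,l}$ with $l>k$.

\begin{lmm}\label{Jets}
Every $\SO(s)$-invariant element of $R$ is a polynomial in $T_0,T_1,\dots$.
\end{lmm}

\begin{pf}
Let $R_r$ be generated by those generators of $R$ which have $k\leq r$, and let $F\in R_r$ be invariant. We argue by induction on $r$. If $r=0$, then $F$ is an invariant of a single vector, and so is a polynomial in $T_0$.

Let $r\geq1$ and write $\partial_i=\partial/\partial y_{i,r}$. Since $F$ depends on $y_{1,r}$ only through $T^1_r$, and $\partial_1T^1_r=2y_{1,0}$, the polynomial $\partial_1F$ vanishes wherever $y_{1,0}=0$. The group $\SO(s)$ is transitive on the unit sphere and fixes $F$. Hence, at any real point, $\sum_i\xi_i\partial_iF=0$ for every $\xi\in\R^s$ with $\sum_i\xi_iy_{i,0}=0$. This gives the polynomial identities
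\begin{equation}
(y_{1,0}\partial_i-y_{i,0}\partial_1)F=0\qquad(2\leq i\leq s). \label{grad}
\end{equation}

Substituting $T^1_r=T_r-\sum_{i\geq2}T^i_r$, we can write $F=\sum_j(T_r)^jF_j$ with $F_j\in R_{r-1}[y_{2,r},\dots,y_{s,r}]$. The derivations in (\ref{grad}) annihilate $T_r$, so $\sum_j(T_r)^j\partial_iF_j=0$ for $i\geq2$. As $T_r$ involves $y_{1,r}$ and the $F_j$ do not, we obtain $\partial_iF_j=0$. Thus $F_j\in R_{r-1}$. Finally, $T_r$ is invariant and is transcendental over the $\SO(s)$-stable ring $\C[y_{i,k}\mid k<r]$. Therefore each $F_j$ is invariant, and the induction hypothesis applies.
\end{pf}

Let $H$ be the free boson VOA generated by commuting orthonormal currents $y^1,\dots,y^s$, and let $H'$ be generated by $y^2,\dots,y^s$. We identify $H$ with the polynomial ring above by $y_{i,k}=y^i(-k-1)$. For currents $a$ and $b$ we define
$$Q(a,b)=\sum_{m\geq1}\frac1m\big(a(-m)b(m)-b(-m)a(m)\big).$$
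On $H$ we have
\begin{equation}
Q(y^i,y^j)=\sum_{k\geq0}\Big(y_{i,k}\frac{\partial}{\partial y_{j,k}}-y_{j,k}\frac{\partial}{\partial y_{i,k}}\Big), \label{rot}
\end{equation}
which is the infinitesimal rotation in the $(i,j)$-plane.

\begin{prn}\label{Boson}
Put $g=\sum_ih(y^i)$. Every $\SO(s)$-invariant element of $\Vir(h(y^1))\otimes H'$ belongs to $\Vir(g)$.
\end{prn}

\begin{pf}
By the leading part of an element of $H$ we mean its homogeneous part of highest degree, where every $y_{i,k}$ has degree one. For $m\geq2$, the operator $L^{h(y^i)}(-m)$ is the sum of multiplication by $\frac12T^i_{m-2}$ and an operator preserving the degree. The space $\Vir(h(y^1))\otimes H'$ is spanned by the vectors $L^{h(y^1)}_{-\lambda}u$, where $u$ is a monomial in $H'$. Their leading parts are nonzero multiples of distinct monomials in the generators of $R$, and so are linearly independent. Hence the leading part of any element $v$ of this space lies in $R$.

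If $v$ is invariant, then so is its leading part, which is therefore a polynomial in the $T_k$ by Lemma \ref{Jets}. Thus some $v'\in\Vir(g)$ has the same leading part as $v$. The difference $v-v'$ is again an invariant element of $\Vir(h(y^1))\otimes H'$, and the result follows by induction on the degree.
\end{pf}

\section{Commutants along the circle}\label{Sec-Com}

This section is devoted to Theorem \ref{Main}. We fix $W$ as in that theorem and a weight $N\geq0$. For $t=\tan\theta$ we have $(1+t^2)L^{f^\theta}(-1)=D(t)$, where
$$D(t)=L^f(-1)-tL^x(-1)+t^2L^e(-1).$$
Regarding $t$ as a variable, we set
$$K=\{v(0)\mid v(t)\in W_N[t],\ D(t)v(t)=0\}.$$

\begin{lmm}\label{Limit}
If $\tan\theta$ is transcendental, then $\dim\Com_W(f^\theta)_N=\dim K$.
\end{lmm}

\begin{pf}
The VOA $W$ is a direct sum of integrable highest weight modules for the affine Lie algebra of $V$, and these are defined over $\overline\Q$. By our choice of currents and weights, $D(t):W_N\to W_{N+1}$ is represented in suitable bases by a matrix over $\overline\Q[t]$. Its rank at a transcendental number is therefore its rank over $\C(t)$. By (\ref{com}), $\dim\Com_W(f^\theta)_N$ is the rank of the free $\C[t]$-module $\mathcal K=\{v(t)\in W_N[t]\mid D(t)v(t)=0\}$. If $v(t)\in\mathcal K$ and $v(0)=0$, then $v(t)/t\in\mathcal K$. Hence $K\cong\mathcal K/t\mathcal K$, and this rank equals $\dim K$.
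\end{pf}

Put $\widetilde U=\Com_W(U')$. This is a VOA which contains $U$ and has Virasoro element $e$. Since $D(0)=L^f(-1)$, we have $K\subseteq\widetilde U$.

\begin{lmm}\label{Obstruction}
Let $v\in K$. Then
\begin{enumerate}
\item[\rm(i)] $a^\epsilon(0)v=0$ for every edge $\epsilon$, and
\item[\rm(ii)] $Q(a^\zeta,a^\epsilon)v=0$ whenever two edges $\zeta$ and $\epsilon$ meet at one of the vertices $S'^j$.
\end{enumerate}
\end{lmm}

\begin{pf}
Choose a solution $v(t)=v+tv'+t^2v''+\cdots$ of $D(t)v(t)=0$. The subspace $\widetilde U\otimes U'$ is the isotypic component of the vacuum module in the completely reducible $U'$-module $W$. The projection onto it commutes with $D(t)$ and fixes $v$, so we may assume that $v'$ and $v''$ lie in $\widetilde U\otimes U'$. Comparing coefficients of $t$ and $t^2$, we get
\begin{align}
L^f(-1)v'&=L^x(-1)v, \label{o1}\\
L^f(-1)v''&=L^x(-1)v'-L^e(-1)v. \label{o2}
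\end{align}
On $\widetilde U\otimes U'$, the operator $L^f(-1)$ has kernel $\widetilde U\otimes\1$, and its image has no component in $\widetilde U\otimes U'_1$.

By (\ref{modes}) with $k=0$,
$$L^x(-1)v=\sum_\epsilon\sqrt{w_\epsilon}\sum_{m\geq0}a^\epsilon(m)v\otimes b^\epsilon(-m-1)\1.$$
The terms with $m=0$ form the component in $\widetilde U\otimes U'_1$, which vanishes by (\ref{o1}). As the $b^\epsilon$ are linearly independent, this proves (i). Using $L^f(-1)b^\epsilon(-m)\1=mb^\epsilon(-m-1)\1$, we can now solve (\ref{o1}) and find
$$v'=\sum_\epsilon\sqrt{w_\epsilon}\sum_{m\geq1}\frac1ma^\epsilon(m)v\otimes b^\epsilon(-m)\1+u\otimes\1$$
for some $u\in\widetilde U_N$.

Since $L^e(-1)v\in\widetilde U\otimes\1$, equation (\ref{o2}) shows that $L^x(-1)v'$ has no component in $\widetilde U\otimes U'_1$ either. We compute this component from (\ref{modes}) and the relation $b^\zeta(m-1)b^\epsilon(-m)\1=[b^\zeta,b^\epsilon]$, valid for $m\geq1$. With any ordering of the edges, the result is
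\begin{equation}
\sum_{\zeta<\epsilon}\sqrt{w_\zeta w_\epsilon}\;Q(a^\zeta,a^\epsilon)v\otimes[b^\zeta,b^\epsilon]+\sum_\chi\sqrt{w_\chi}\;a^\chi(0)u\otimes b^\chi=0. \label{o3}
\end{equation}

Suppose $\zeta$ and $\epsilon$ meet at $S'^j$. Then $b^\zeta,b^\epsilon,[b^\zeta,b^\epsilon]$ is a basis of the weight one space of $S'^j$, and we take the coefficient of the third basis vector in (\ref{o3}). By (F2), no other pair of edges contributes to it. If there are only two edges at $S'^j$, we obtain (ii) at once. If there is a third edge $\chi$, we find that $Q(a^\zeta,a^\epsilon)v$ is a multiple of $a^\chi(0)u$. The currents $a^\zeta,a^\epsilon,a^\chi$ lie in three different factors of $U$, so $a^\chi(0)$ commutes with $Q(a^\zeta,a^\epsilon)$. By (i), the vector $Q(a^\zeta,a^\epsilon)v$ thus lies in both the kernel and the image of the self-adjoint operator $a^\chi(0)$. Hence it is zero.
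\end{pf}

\begin{lmm}\label{Bound}
We have $\dim K\leq\nu(N)$.
\end{lmm}

\begin{pf}
Let $0\neq v\in K$. The currents attached to $S^j$ generate $\mathfrak{sl}_2$, so by Lemma \ref{Obstruction}(i) the vector $v$ is fixed by the group $\SU(2)$ of every $S^j$. Choose a unit current $y^j\in S^j$ for each $j$, and put $g=\sum_{j=1}^nh(y^j)$. The edges at $S'^j$ come from $S^j$, from $S^{j+1}$, and, if $j\leq d$, from $P$. Conjugating the relations of Lemma \ref{Obstruction}(ii) by elements of the groups $\SU(2)$, we obtain
\begin{equation}
Q(y^j,y^{j+1})v=0\quad(1\leq j<n),\qquad Q(y^r,z^r)v=0\quad(1\leq r\leq d). \label{Qs}
\end{equation}
Moreover, decomposing $\widetilde U$ as an $S^1$-module and using (F2) and (\ref{com}), we have
\begin{equation}
v\in\Vir(h(y^1))\otimes\Com_{\widetilde U}(y^1). \label{anchor}
\end{equation}

Assume first that $d=0$, and let $H$ be generated by $y^1,\dots,y^n$. Then $g=e$, so $\Com_{\widetilde U}(H)=\C\1$, and $v\in H$ by (F3). By (\ref{rot}) and (\ref{Qs}), $v$ is $\SO(n)$-invariant. Hence (\ref{anchor}) and Proposition \ref{Boson} give $v\in\Vir(e)_N$, which proves the lemma in this case.

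Now let $d>0$. For $1\leq r\leq d$, let $H^r$ be generated by $y^1,\dots,y^n,z^r$, and put $C^r=\Com_{\widetilde U}(H^r)$. By (F3) we have $v\in H^r\otimes C^r$. Expand $v$ in a basis of $C^r$. The coefficients in $H^r$ are $\SO(n+1)$-invariant by (\ref{Qs}), and they satisfy the other hypothesis of Proposition \ref{Boson} by (\ref{anchor}). Therefore
$$v=\sum_\lambda L^{g+h(z^r)}_{-\lambda}u_{\lambda,r}\qquad\text{with }u_{\lambda,r}\in C^r.$$
The modes of $g$ and $h(z^r)$ commute. So each summand is $L^g_{-\lambda}u_{\lambda,r}$, which has $L^g(0)$-eigenvalue $|\lambda|$, plus eigenvectors with smaller eigenvalues. Let $m$ be the largest eigenvalue of $L^g(0)$ occurring in $v$. By the injectivity in (F4), $m$ is the largest $|\lambda|$ with $u_{\lambda,r}\neq0$, and the corresponding component of $v$ is
\begin{equation}
\sum_{|\lambda|=m}L^g_{-\lambda}u_{\lambda,r}. \label{top}
\end{equation}
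This vector does not depend on $r$, and by (F4) neither do its coefficients $u_{\lambda,r}$. They therefore lie in $\bigcap_rC^r$. Since $e=g+\sum_r\mu_rh(z^r)$, this intersection is annihilated by $L^e(-1)$, and so equals $\C\1$. As $v$ has weight $N$, we conclude that $m=N$ and that (\ref{top}) is a nonzero element of $\Vir(g)_N$.

Thus the projection onto the eigenspace of $L^g(0)$ with eigenvalue $N$ maps $K$ injectively into $\Vir(g)_N$. This space has dimension $\nu(N)$, because $g$ has central charge $n>1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{Main}]
The first assertion is Lemma \ref{Circle}. Let $\tan\theta$ be transcendental. For every $N$, the space $\Com_W(f^\theta)_N$ contains $\Vir(e^\theta)_N$, which has dimension $\nu(N)$ since $c>1$. By Lemmas \ref{Limit} and \ref{Bound} the two spaces are equal, so $\Com_W(f^\theta)=\Vir(e^\theta)$. Replacing $\theta$ by $\theta+\pi/2$ interchanges $e^\theta$ and $f^\theta$ and keeps the tangent transcendental. Hence $\Com_W(e^\theta)=\Vir(f^\theta)$ as well.
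\end{pf}

\section{Applications}\label{Sec-App}

We begin with the central charges.

\begin{pf}[Proof of Theorem \ref{Charges}]
For an integer $c\geq2$, apply Theorem \ref{Main} with $P=\C\1$ and $n=c$. In general, choose positive integers $m$ and $l$ with $\rho\equiv-m/l\pmod\Z$. Let $P$ be the $m$-th tensor power of the simple affine VOA of $\mathfrak{sl}_2$ at level $6l-2$. Then $c_P=m(3-1/l)\equiv\rho\pmod\Z$, and Theorem \ref{Main} applies for every $n\geq3m$.
\end{pf}

Let $(g,g')$ be a Virasoro dual pair in $W$ whose members have central charge $c$. By unitarity, $W$ is a direct sum of modules $L(c,h)\otimes L(c,h')$ with $h,h'\geq0$ and $h+h'\in\Z$. If $h=0$, then by (\ref{com}) the highest weight vector is a primary vector of $\Vir(g')$, and so is a multiple of $\1$. The same holds if $h'=0$. Hence
\begin{equation}
W=\big(L(c,0)\otimes L(c,0)\big)\oplus\bigoplus_iL(c,h_i)\otimes L(c,h'_i),\qquad h_i,h'_i>0. \label{dec}
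\end{equation}
For our pairs, the lowest of these weights are easy to compute.

\begin{prn}
Let $\tan\theta$ be transcendental. For every edge $\epsilon$, the weights $h_i$ of the pair $(e^\theta,f^\theta)$ in Theorem \ref{Main} include the transcendental numbers
$$\tfrac12\left(1\pm\sqrt{1-(1-w_\epsilon)\sin^22\theta}\right).$$
\end{prn}

\begin{pf}
By (\ref{modes}), $L^{e^\theta}(0)$ acts on $\C a^\epsilon\oplus\C b^\epsilon$ by the matrix
$$\begin{pmatrix}\cos^2\theta&\sqrt{w_\epsilon}\sin\theta\cos\theta\\ \sqrt{w_\epsilon}\sin\theta\cos\theta&\sin^2\theta\end{pmatrix},$$
whose eigenvalues are the stated numbers. They are transcendental because $w_\epsilon$ is rational and less than $1$. The eigenvectors have weight one, so they are primary for both Hermitian conformal vectors.
\end{pf}

We finally turn to the moonshine VOA, whose construction we recall from \cite{FLM}. Let $\Gamma$ be the Niemeier lattice whose roots are $\pm\alpha_1,\dots,\pm\alpha_{24}$, with the $\alpha_i$ mutually orthogonal. Put $\beta=\frac14\sum_i\alpha_i$ and $\Lambda_0=\{\lambda\in\Gamma\mid(\lambda,\beta)\in\Z\}$. The Leech lattice is $\Lambda=\Lambda_0\cup\Lambda_1$, where $\Lambda_1=\Lambda_0+\beta-\alpha_1$. Accordingly,
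$$V^\natural=V_{\Lambda_0}^+\oplus M,\qquad M=V_{\Lambda_1}^+\oplus(V_\Lambda^T)^+.$$
Here $+$ denotes the fixed points of the standard lift $\sigma$ of $-1$, and $V_\Lambda^T$ is the $\sigma$-twisted module. The space $M$ is a module for $V_{\Lambda_0}^+$, which is a unitary subVOA of both $V^\natural$ and $V_\Gamma$ \cite{DL}. In $V_\Gamma$ it is the fixed point subVOA of $\sigma$ and $\varphi=\exp(2\pi i\beta(0))$.

For the modular invariance we use the following case of a theorem of Krauel and Miyamoto \cite[Theorem 1]{KM}. Suppose that the Virasoro element of a regular VOA is a sum of two orthogonal conformal vectors, and that the resulting two-variable characters of its simple modules are analytic on $\CH^2$. Then these characters transform under the diagonal action of $\SL_2(\Z)$ by the same matrices as the ordinary characters.

\begin{pf}[Proof of Theorem \ref{Moon}]
The roots of $\Gamma$ give a subVOA $S^{\otimes24}$ of $V_\Gamma$ with the same Virasoro element. In its $i$-th factor, the current $p^i=\alpha_i(-1)\1/\sqrt2$ is negated by $\sigma$ and fixed by $\varphi$. Let $\tilde p^i$ be a unit current of this factor fixed by $\sigma$. It is orthogonal to $p^i$ and is negated by $\varphi$.

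We apply the construction of Section \ref{Sec-Pre} with $P=\C\1$, $n=12$, and $\delta=\frac12$. We use the currents $p^i$ at both ends of the edges $(S^j,S'^j)$, and the currents $\tilde p^i$ at both ends of the edges $(S^{j+1},S'^j)$. Then $e$, $f$, and $x$ are fixed by $\sigma$ and $\varphi$, so $e^\theta,f^\theta\in V_{\Lambda_0}^+$. By Theorem \ref{Main} with $W=V_\Gamma$, they form a Virasoro dual pair in $V_{\Lambda_0}^+$ whenever $\tan\theta$ is transcendental.

It remains to consider $M$. The vector $f$ is the sum of twelve of the $h(p^i)$. The elements of $\Lambda_1$ have all coordinates in $\frac14+\frac12\Z$ with respect to the $\alpha_i$, so the eigenvalues of $L^{h(p^i)}(0)$ on $V_{\Lambda_1}$ are at least $\frac1{16}$. The same bound holds on the twisted module. Thus $L^f(0)$ is invertible on each weight space $M_N$, and the polynomial
$$\det\big(L^f(0)-tL^x(0)+t^2L^e(0)\big)\big|_{M_N}$$
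is nonzero. Hence, for all but countably many $\theta$, both $L^{f^\theta}(0)$ and $L^{e^\theta}(0)$ are injective on $M$ and $\tan\theta$ is transcendental. For these $\theta$, (\ref{com}) shows that $(e^\theta,f^\theta)$ is a Virasoro dual pair in $V^\natural$.

Now let $(g,g')$ be any Virasoro dual pair in $V^\natural$ with central charges $12$. The operators $L^g(0)$ and $L^{g'}(0)$ commute, are nonnegative, and have sum $L^\omega(0)$. So the series for $Z$ converges absolutely and locally uniformly on $\CH^2$, by comparison with that of $J$, and $Z(\tau,\tau)=J(\tau)$. The VOA $V^\natural$ is regular and is its own only simple module \cite{D,DLM}, so $Z$ is invariant by \cite{KM}. Formula (\ref{Z}) follows from (\ref{dec}) and (F4).

Finally, the kernel of $L^{f^\theta}(0)$ on $V^\natural_2$ has dimension at least $12$ for $\theta=0$, and dimension $1$ for all but countably many $\theta$. The characteristic polynomial of this operator is therefore a nonconstant real analytic function of $\theta$. Since it is determined by $Z$, uncountably many different functions $Z$ occur.
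\end{pf}

\begin{rmk}\rm
(i) Theorem \ref{Main} applies to $V_L$ for every positive definite even lattice $L$ of rank $2n\geq4$ which contains $2n$ mutually orthogonal roots. For example, $V_{E_8}$ contains two copies of $L(4,0)$ which are each other's commutants.

(ii) In (\ref{dec}) the sums $h_i+h'_i$ are integers, whereas a non-chiral theory requires integral differences. Our result therefore does not settle the non-chiral problem mentioned in the introduction. We also do not know whether the $h_i$ are bounded away from zero. Our central charges are rational, and the proof uses the continuous parameter $\theta$, so it does not apply to the isolated solutions of irrational central charge described in \cite{HKOC}.
\end{rmk}

\end{document}
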